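\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\MT}{\mathcal T}
\newcommand{\MD}{\mathcal D}
\newcommand{\nn}{\mathfrak n}
\newcommand{\dive}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}
\title[Navier-Stokes-Korteweg equations]{Non-uniqueness of weak solutions to the Navier-Stokes-Korteweg equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that finite energy weak solutions of the Navier-Stokes-Korteweg equations with viscosity proportional to the density and constant capillarity are not unique, even if both the energy inequality and the BD entropy inequality are imposed. On the two- and three-dimensional torus we construct arbitrarily small initial data with vacuum which generate a continuum of solutions. In the plane the initial density and momentum can be taken smooth and compactly supported. There is no external force. The data consist of infinitely many counter-rotating rings, which can either fly freely or be swept up by a wave of collisions starting at time zero. To pass from the plane to the torus we prove that the support of these solutions stays bounded, in spite of the third order term.
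\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the uniqueness of finite energy weak solutions of the Navier-Stokes-Korteweg system in $(0,T)\times\Omega$,
\begin{align}
&\partial_t\rho+\dive(\rho u)=0,\qquad \rho\ge0,\label{eq:1}\\
&\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla p-\dive(\rho Du)-\rho\nabla\Delta\rho=0,\label{eq:2}
\end{align}
with initial data
\begin{equation}\label{eq:id}
\rho(0)=\rho^0,\qquad(\rho u)(0)=\rho^0u^0 .
\end{equation}
The pressure is $p=c_p\rho^\gamma$ with $\gamma>1$ and $c_p>0$. The domain $\Omega$ is $\T^2$, $\T^3$, $\R^2$ or $\R^2\times\T$.

Among the Korteweg fluids of Dunn and Serrin \cite{DS}, this is the one with constant capillarity and with viscosity equal to the density. Besides the energy it dissipates the entropy of Bresch and Desjardins (BD). This was used in \cite{BDL} to construct solutions for test functions vanishing on the vacuum. Antonelli and Spirito \cite{AS} obtained global weak solutions in the usual sense on $\T^3$, by developing the truncation method of Lacroix-Violet and Vasseur \cite{LV}. Their theorem has been extended to other capillarities in \cite{JP}, and in one dimension to other viscosities in \cite{ABS}. The corresponding theory without capillarity is in \cite{MV,VY,LX}.

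These results rest on the compactness of the set of solutions which obey the two inequalities. Compactness excludes the oscillations used in convex integration, so one may hope that the two inequalities select a single solution. Theorem \ref{teo:main} shows that they do not.

Our data are rotationally symmetric. They consist of thin rings which accumulate at the unit circle from inside and rotate in alternating directions. Each ring is thrown inward, and is turned back by its centrifugal force before it meets the next one. In one solution this is all that happens. If instead some rings touch, viscosity cancels their angular momenta. They then fail to turn back and hit the next rings, so the process sustains itself. We start this wave at the $n$-th ring and let $n\to\infty$. The perturbation disappears from the data, but the wave survives.

Three difficulties have to be overcome. First, we have to show that compression mixes the angular momentum, and that the mixing is never undone, although the diffusion coefficient has no useful bound from below. For this we use a family of localized entropies which do not see that coefficient (Lemma \ref{lem:par}). Second, the capillary force in a compressed layer is not made small by the global energy and BD bounds. We need to localize both of them to the active rings (Lemmas \ref{lem:loc} and \ref{lem:imp}). Third, a rotationally symmetric solution can be placed on the torus only if its support stays bounded. We stop the fast rings with a heavy outer ring, and we control its free boundary by diagonalizing the viscous and capillary terms near the vacuum (Lemma \ref{lem:edge}).

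We conclude with related work. For positive density, smooth solutions exist locally in time \cite{HL}. For capillarities tied to the viscosity by an algebraic relation, which fails for \eqref{eq:2}, unique global strong solutions with large data were obtained in \cite{HMZ,GHMZ}. Weak-strong uniqueness with degenerate viscosity is studied in \cite{H,BGL}. Non-uniqueness for the inviscid Korteweg system was proved by convex integration in \cite{DFM}. For Leray solutions of the incompressible equations it was proved with a force in \cite{ABC} and without a force in \cite{HWY,HQSZ}. The recent preprints \cite{X1,X2} concern compressible fluids without capillarity. Our mechanism is closest to that of Bressan and Nguyen \cite{BN} for sticky particles, from which we take the idea of collisions accumulating at the initial time. The use of mass averages of positions is in the spirit of \cite{BG}. The entropies of Lemma \ref{lem:par} are Lyapunov functionals of Zelenyak's type \cite{Z}. Pairs of effective velocities for Korteweg fluids appear in \cite{BH}.

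\subsection*{Organization of the paper}
Section \ref{sec:pre} contains the main theorem, the initial data and a lemma on scalar parabolic equations. Section \ref{sec:app} is devoted to the approximating solutions. In Section \ref{sec:main} we analyse the two regimes and prove Theorem \ref{teo:main}.

\section{Preliminaries}\label{sec:pre}
\subsection{Notations}
We write $Du$ and $Au$ for the symmetric and antisymmetric parts of $\nabla u$, and $\MT^s$, $\MT^a$ for those of a matrix $\MT$. We set $\T=\R/\mathbb Z$. A planar flow is \emph{symmetric} if $\rho=\rho(t,r)$ and
\[
u=v(t,r)\,e_r+\frac{\ell(t,r)}r\,e_\theta ,\qquad r=|x|.
\]
We have $\rho\nabla\Delta\rho-\nabla p=\dive\mathbb K$, where $\mathbb K=(\rho\Delta\rho+\frac12|\nabla\rho|^2-p)\mathbb I-\nabla\rho\otimes\nabla\rho$. The radial and angular diagonal entries of $\mathbb K$ are $K_r$ and $K_\theta$.

\subsection{Definition of weak solutions and statement of the main result}
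The following is the definition of \cite{AS}, with the BD inequality added.
\begin{definition}\label{def:ws}
A triple $(\rho,u,\MT)$ with $\rho\ge0$ is an entropy weak solution of \eqref{eq:1}--\eqref{eq:id} on $(0,T)$ if the following hold.
\begin{enumerate}
\item Integrability: $\sqrt\rho\in L^\infty_tH^1_x$, $\rho\in L^\infty_tH^1_x\cap L^2_tH^2_x$, $\rho^{\gamma/2}\in L^\infty_tL^2_x\cap L^2_tH^1_x$, $\sqrt\rho u\in L^\infty_tL^2_x$, $\MT\in L^2_{t,x}$ and $\rho u\in C([0,T];L^{3/2}_w)$.
\item Equations: \eqref{eq:1}--\eqref{eq:id} hold in distributions, with $\sqrt\rho\MT^s$ in place of $\rho Du$.
\item Dissipation: $\sqrt\rho\MT=\nabla(\rho u)-2\sqrt\rho u\otimes\nabla\sqrt\rho$.
\item Energy and BD entropy: with $\mathcal P(\rho)=\int\frac12|\nabla\rho|^2+\frac{p}{\gamma-1}\,dx$ and
\[
\mathcal E=\tfrac12\|\sqrt\rho u\|_{L^2}^2+\mathcal P(\rho),\qquad \mathcal B=\tfrac12\|\sqrt\rho u+2\nabla\sqrt\rho\|_{L^2}^2+\mathcal P(\rho),
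\]
we have for every $t$
\begin{equation}\label{eq:ineq}
\begin{aligned}
&\mathcal E(t)+\int_0^t\!\!\int|\MT^s|^2\le\mathcal E(0),\\
&\mathcal B(t)+\int_0^t\!\!\int|\MT^a|^2+|\Delta\rho|^2+\frac{4c_p}\gamma|\nabla\rho^{\gamma/2}|^2\le\mathcal B(0).
\end{aligned}
\end{equation}
\end{enumerate}
Two solutions are distinct if the pairs $(\rho,\rho u)$ differ.
\end{definition}

\begin{theorem}\label{teo:main}
Let $\gamma>1$ and $c_p>0$.
\begin{enumerate}
\item[(i)] Let $\Omega=\T^2$ or $\T^3$. There are initial data with
\[
\sqrt{\rho^0}\in W^{1,\infty},\qquad\rho^0\in W^{2,\infty},\qquad \sqrt{\rho^0}u^0,\ \rho^0u^0\in C^\infty,
\]
and a time $T_*>0$, such that for every $T\in(0,T_*]$ there is a continuum of distinct entropy weak solutions on $(0,T)$.
\item[(ii)] Let $\Omega=\R^2$ or $\R^2\times\T$. There are initial data with $\sqrt{\rho^0},\sqrt{\rho^0}u^0\in C^\infty_c$ for which the same holds for every $T>0$.
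\end{enumerate}
In both cases the mass, $\mathcal E(0)$ and $\mathcal B(0)$ can be arbitrarily small.
\end{theorem}

\begin{remark}
The data vanish on open sets, and $u^0$ is unbounded near the vacuum. We make no claim about positive densities or bounded initial velocities. The data do not satisfy the condition $\log\rho^0\in L^1$, which is assumed for convenience in the existence theorem of \cite{AS} and is absent from that of \cite{JP}.
\end{remark}

\subsection{The initial data}
Let $c_*=13/100$ and
\[
\Phi(b)=\frac{1-16^{-b}}{2(1-b)}-\frac{1+b}{8(1-b)}-c_*\log16 .
\]
Since $\Phi(\frac12)=\frac38-c_*\log16>0.014$, we can fix $b\in(0.49,0.5)$ such that
\begin{equation}\label{eq:b}
\Phi(b)>\tfrac1{100},\qquad c_*-\tfrac b4>\tfrac1{200}.
\end{equation}
The first inequality will sustain the wave and the second will allow free flight. Put $\beta=1-2b$. A small $\e>0$, depending only on $b$, will be fixed in Section \ref{sec:main}. Define
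\begin{gather*}
m_k=e^{-\e k},\qquad I_k=(m_{k+1},m_k),\qquad \ell_k=m_k^{-b},\qquad d_k=k^{-2},\\
V_k=\frac{\ell_k}k,\qquad t_k=\frac1{k\ell_k},\qquad a_k=1-c_*\e\sum_{i\ge k}d_i .
\end{gather*}
Thus $V_kt_k=\ell_k^2t_k^2=d_k$ and $m_k\ell_k^2=m_k^\beta$. Fix $0\le\varphi\in C_c^\infty(-1,1)$ with $\int\varphi^2=1$. The $k$-th ring is given by
\[
r\rho_k(r)=|I_k|\,k^3\varphi^2\big(k^3(r-a_k)\big),\qquad v^0=-V_k,\qquad \ell^0=(-1)^k\ell_k .
\]
The outer ring is at rest and has density $W^2$, where $W\ge0$ and $\{W>0\}=(2,3)$. In case (ii) the function $W$ is smooth. In case (i) it is smooth except at $r=3$, near which it is a positive multiple of $(3-r)_+$. We set
\[
\rho^0=\sum_{k\ge k_0}\rho_k+W^2,\qquad M=\int W^2r\,dr .
\]
For large $k_0$ the rings are disjoint and lie in $r>3/4$. On the $k$-th ring, each derivative of $\sqrt{\rho^0}$ and of $\sqrt{\rho^0}u^0$ is bounded by a power of $k$ times $m_k^{\beta/2}$. So the data have the regularity stated in Theorem \ref{teo:main}. They are as small as we wish if $k_0$ is large and $W$ is small.

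\subsection{A degenerate parabolic equation}
\begin{lemma}\label{lem:par}
Let $J$ be a bounded interval and $0<s_1-s_0\le1$. Let $L(m,t)$ be a smooth solution on $\bar J\times[s_0,s_1]$ of
\begin{equation}\label{eq:L}
L_t=\tfrac12q^2L_{mm}+\frac qrL_m,
\end{equation}
where $q>0$ and $r\ge\frac12$. Put $\ell=L_m$, and let $P(m)$ be affine with slope $c$.
\begin{enumerate}
\item If $L\le P$ on the parabolic boundary, then $L\le P+5|c||J|(s_1-s_0)^{1/2}$. The analogous lower bound holds.
\item Suppose that $|L-P|\le h$ on $J\times[s_0,s_1]$. Let $H>0$, and let $J'$ be the set of points of $J$ at distance more than $3h/H$ from its ends. Then
\[
\int_{J'}(|\ell-c|-H)_+^2(s_1)\,dm\le\int_J(|\ell-c|-H)_+^2(s_0)\,dm+\int_{s_0}^{s_1}\!\!\int_J\frac{\ell^2}{r^2}\,dm\,dt .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $J=(m_-,m_+)$; we may assume $c\ne0$. Since $-\zeta q^2+2q|z|\le z^2/\zeta$, the function
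\[
P+\zeta(m-m_-)(m_+-m)+(t-s_0)(|c|+\zeta|J|)^2/\zeta
\]
is a supersolution. Take $\zeta=|c|(s_1-s_0)^{1/2}/|J|$.

(2) Choose a smooth $0\le\phi\le1$ which vanishes within distance $h/H$ of the ends of $J$ and equals $1$ at distance more than $2h/H$ from them. Set
\[
F(m,y,z)=\int_0^z(z-s)\,\mathbf 1_{\{|s|>H\}}\,\phi(m-y/s)\,ds .
\]
Differentiation gives $F_y=F_{zm}+zF_{zy}$ and $0\le F_{zz}\le1$. For $|y|\le h$ we have $0\le F\le\frac12(|z|-H)_+^2$, with equality on the right for $m\in J'$, and $F_z=0$ at the ends of $J$. Hence
\[
\frac d{dt}\int_JF(m,L-P,\ell-c)\,dm=-\int_JF_{zz}\,\ell_m\Big(\tfrac12q^2\ell_m+\frac qr\ell\Big)dm\le\int_J\frac{\ell^2}{2r^2}\,dm.\qedhere
\]
\end{proof}

\section{Solutions of the approximating system and their properties}\label{sec:app}
Let $n$ be large, $N=2n$, $\omega=e^{-n^2}$ and $\sigma\in[0,1]$. On the annulus $\Omega_n=\{1/n<r<1/\omega\}$ we consider symmetric solutions of \eqref{eq:1}--\eqref{eq:2} with the force $\rho fe_r$ on the right of \eqref{eq:2}, where
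\begin{equation}\label{eq:app}
\rho f=-\delta_1v+3\delta_2\partial_r\rho^{-2},\qquad\text{and}\qquad v=\ell=\rho_r=0\ \text{ on }\partial\Omega_n .
\end{equation}
The initial density is $\rho^0_n=\sum_{k\ge k_0}\rho_k+W_n^2+\omega^4$, where $W_n$ is $W$ mollified at scale $\omega^4$. For $k<N$ let $\chi_k(r)$ be a standard cutoff equal to $1$ for $|r-a_k|\le k^{-3}$ and to $0$ for $|r-a_k|\ge2k^{-3}$. Let $\chi_N$ be a cutoff equal to $1$ on $[a_N-N^{-3},1]$ and supported in $(a_N-2N^{-3},\frac54)$. The initial velocity is
\[
v_n^0=-\sum_{k=k_0}^NV_k\chi_k,\qquad \ell_n^0=\sum_{k=k_0}^{n-1}(-1)^k\ell_k\chi_k+\sigma\sum_{k=n}^{N}(-1)^k\ell_k\chi_k .
\]
As $n\to\infty$, the initial density, momentum, energy and BD entropy converge to those of $(\rho^0,u^0)$, uniformly in $\sigma$.

\begin{lemma}\label{lem:ex}
One can choose $\delta_1,\delta_2>0$, depending on $n$, so that for all $\sigma$ this problem has a global smooth solution with $\rho>0$, depending continuously on $\sigma$. It satisfies \eqref{eq:ineq} with $\MT=\sqrt\rho\nabla u$, up to an error $\omega$, and $\int_0^n\!\int\rho|f|\le\omega$.
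\end{lemma}
\begin{proof}
The effective velocity $w=u+\nabla\log\rho$ vanishes on $\partial\Omega_n$ and solves
\begin{equation}\label{eq:w}
\partial_t(\rho w)+\dive(\rho w\otimes u)=\dive(\rho Au+\mathbb K)+\rho fe_r .
\end{equation}
Test the equations for $u$ and $w$ with $u$ and $w$. This gives \eqref{eq:ineq} with equality and with the following extra terms. Both functionals contain $\delta_2\int\rho^{-2}$ and both dissipations contain $\delta_1\int v^2$. Moreover $\mathcal B$ contains $-\delta_1\int\log\rho$, and its dissipation contains $6\delta_2\int|\nabla\rho^{-1}|^2$.

The vector $Y=(v,\rho_r,\ell)$ determines $\rho$, since the mass is fixed. It solves a Dirichlet problem on an interval for
\[
Y_t=\begin{pmatrix}1&1&0\\-\rho&0&0\\0&0&\frac12\end{pmatrix}Y_{rr}+\mathcal F,\qquad|\mathcal F|\le C(1+|Y|)(1+|Y|+|Y_r|),
\]
where $C$ depends on $n$ and on the bounds for $\rho^{\pm1}$. The eigenvalues of the matrix have positive real part, and $Y(0)$ vanishes near the boundary. The linear theory of parabolic systems \cite[Ch.~VII]{LSU} and a contraction argument give a local smooth solution, depending continuously on the data.

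On bounded time intervals, the bounds on $\|\rho\|_{H^1}$ and $\int\rho^{-2}$ keep $\rho$ between positive constants, since the problem is one-dimensional. Then $Y\in L^\infty_tL^2_r\cap L^2_tH^1_r$, and $\rho$ is uniformly H\"older continuous in $(t,r)$. Maximal $L^2$ regularity yields
\[
\|Y(t)\|_{H^1}^2\le C+C\int_0^t(1+\|Y\|_{L^\infty}^2)(1+\|Y\|_{H^1}^2)\,ds .
\]
By Gronwall's lemma and a parabolic bootstrap the solution is global.

We have $\delta_1\int_0^n\!\int|v|\le C_n\delta_1^{1/2}$ and $\log\rho\le\rho$, so we can fix $\delta_1$ to make its contributions as small as required. The function $h=\delta_2^{1/2}/\rho$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^4_{t,x}$ independently of $\delta_2$. It tends to zero in measure as $\delta_2\to0$, uniformly in $\sigma$, because $\delta_1\int|\log\rho|$ is bounded. Hence $h\to0$ in $L^2_{t,x}$ and $\nabla h^2\to0$ in $L^1_{t,x}$. This fixes $\delta_2$.
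\end{proof}

From now on we drop the index $n$. Constants are independent of $n$, $\sigma$ and of the ring index $k\le N$, and $o(1)$ refers to $k\to\infty$. The symbol $\nn$ denotes a quantity bounded by $Ce^{-ck}$ for some $c>0$. Thus $k^C\nn=\nn$ and $|\nn|^c=\nn$. Errors of size $\omega^ce^{Cn}$ are smaller than any power of $m_N$. We omit them everywhere except in Lemma \ref{lem:edge}.

\subsection{Lagrangian coordinates}
Put $q=r\rho$, $g=\rho_r/\rho$ and $\Theta=\ell^2/r^3$. We label particles by
\[
m=\int_r^{1/\omega}q(t,s)\,ds-M ,
\]
so that $\rho\,dx=2\pi\,dm$. Up to omitted errors, the outer ring has labels in $(-M,0)$ and the $k$-th ring has labels in $I_k$. In the variables $(m,t)$ we have $\partial_r=-q\partial_m$ and
\begin{equation}\label{eq:kin}
r_t=v,\qquad r_m=-1/q,\qquad q_t=q^2v_m,\qquad g=-q_m-1/r .
\end{equation}
The radial part of \eqref{eq:w} and the angular part of \eqref{eq:2} become
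\begin{align}
&(v-q_m-1/r)_t=\Theta-(rK_r)_m-K_\theta/q+f,\label{eq:rad}\\
&\ell_t=\mathcal J_m,\qquad \mathcal J=\tfrac12q^2\ell_m+q\ell/r=-rq\,(Du)_{r\theta}.\label{eq:ang}
\end{align}
The function $L(m,t)=\int_0^m\ell^0\,dm'+\int_0^t\mathcal J(m,s)\,ds$ satisfies $L_m=\ell$ and \eqref{eq:L}.

Let $\MD(t)^2=\int|\nabla^2\rho|^2+\rho^{-2}|\nabla\rho|^4\,dx$. Integration by parts gives
\[
\int|\nabla^2\rho|^2=\int|\Delta\rho|^2,\qquad \int\rho^{-2}|\nabla\rho|^4=\int\rho^{-1}\dive(|\nabla\rho|^2\nabla\rho).
\]
Hence $\MD\le C\|\Delta\rho\|_{L^2}$, which is Bernis' inequality, and
\begin{equation}\label{eq:ub}
\sup_t\int(|u|^2+g^2)\,dm+\iint|\nabla u|^2\,dm\,dt+\int\MD^2dt\le C .
\end{equation}
Note that $|\nabla u|^2$ controls $q^2v_m^2+q^2\ell_m^2/r^2$. We take the data so small that $\rho\le\frac18$ for $r\ge\frac12$; this follows from the $H^1$ bound on the radial function $\sqrt\rho$.

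Since $r$ decreases with $m$, it lies between its averages over adjacent intervals on the two sides of $m$. The average over an interval $J$ moves by at most $|J|^{-1/2}\int\|v\|_{L^2(J)}dt$. We call this the \emph{averaging principle}. It shows that $r\ge\frac12$ for $m\le m_{k_0+1}$ on a fixed initial time interval. All Lagrangian estimates below take place in this region.

By \eqref{eq:ang}, $\frac d{dt}\int(|\ell|-H)_+^2dm\le\int\ell^2r^{-2}dm\le C$. Initially $|\ell|\le m^{-b}$ for $m>0$ and $\ell=0$ for $m<0$. Taking $H=|S|^{-b}$ we get, for every set $S$ of labels,
\begin{equation}\label{eq:S}
\int_S\ell^2\,dm\le C_b|S|^\beta+Ct ,
\end{equation}
where $C_b$ depends only on $b$. Finally, let $\chi(t,r)$ increase in $r$ from $0$ to $1$ across a compact subinterval of $(1/n,1/\omega)$. Then $\Lambda(t)=\int L\chi_r\,dr$ is an average of $L$ over that interval, and
\begin{equation}\label{eq:Lam}
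\Lambda'(t)=\int\big[\ell(\chi_t+v\chi_r)-r(Du)_{r\theta}\chi_r\big]\,dm .
\end{equation}

\subsection{Localized bounds}
\begin{lemma}\label{lem:loc}
For large $k\le N$ and $t\le3t_k$,
\begin{gather}
\int_{m\le m_k}|u|^2dm+\int_{|m|\le m_k}g^2\,dm+\int_0^t\MD^2ds\le Ck^{1/2}m_k^\beta,\label{eq:loc}\\
r\ge1-o(1)\ \text{ for }m\le m_k,\qquad r\le1+o(1)\ \text{ for }m\ge m_k/k,\label{eq:r}\\
q\le Ck^{1/4}m_k\ell_k\ \text{ for }|m|\le m_k,\qquad |L(0,t)|\le Ck^{-1/2}m_k\ell_k.\label{eq:q}
\end{gather}
\end{lemma}
\begin{proof}
Let $j$ be the largest index with $\ell_j\le k^{-3}\ell_k$. Then $k^3\ell_jt\le3/k$ and $m_j^\beta\le Ck^{1/2}m_k^\beta$. Let $U(x)$ be the part of the initial velocity with indices at most $j$, and put $G(x)=\nabla\log(\rho^0_n+\zeta)$ with $\zeta=m_k^{2\beta}$. Then $|G|^2+|\nabla G|\le C/\zeta$. Define
\[
Y(t)^2=\int\rho\big(|u-U|^2+|w-U-G|^2\big)dx,\qquad Y_*=\sup_{t\le3t_k}Y(t).
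\]
A nonnegative function $h$ with bounded second derivatives satisfies $|\nabla h|^2\le Ch$. Together with a direct computation near $r=3$, this gives $\int\rho_n^0|\nabla\log\rho_n^0-G|^2\le C\zeta^{1/2}$. Thus $Y(0)^2\le Cm_j^\beta$.

The functional $\mathcal P$ is convex and its derivative at $\rho^0_n$ is a bounded function. Also $\rho_t$ is bounded in $L^2_tL^1_x$. Hence $\mathcal P(\rho(t))\ge\mathcal P(\rho^0_n)-Ct^{1/2}$. For $(z,Z,\mathbb S)=(u,U,\rho Du+\mathbb K)$ and $(w,U+G,\rho Au+\mathbb K)$ we have, omitting $f$,
\[
\frac d{dt}\int\rho\big(z\cdot Z-\tfrac12|Z|^2\big)dx=\int\rho(u\cdot\nabla Z)\cdot(z-Z)-\mathbb S:\nabla Z\,dx .
\]
On the support of $Z$ the tensor $\mathbb S/\sqrt\rho$ is bounded in $L^2_{t,x}$. We subtract these two identities from the sum of the inequalities \eqref{eq:ineq}. The terms with $\nabla G$ contribute at most $C\zeta^{-1}(tY_*+t^{1/2})$.

For the terms with $\nabla U$, take a nondecreasing function $h(r)$ which equals $\ell_i$ on the support of $\chi_i$ for $i\le j$, with $0\le h\le\ell_j$ and $h'\le Ck^3\ell_j$. Then $|U|\le Ch$ and $|\nabla U|\le Ck^3h$. Since $U\cdot e_r\le0$, the outward displacement of a particle is at most $\int|u-U|\,dt$. Therefore
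\[
\|h(r)\|_{L^2(dm)}\le C,\qquad\|h(r)^2\|_{L^2(dm)}\le Cm_j^{1/2}\ell_j^2+Ck^3\ell_j^2\,tY_* .
\]
Writing $u=(u-U)+U$, we find that these terms contribute at most
\[
Ck^3\ell_jt\,\big(Y_*^2+m_j^{\beta/2}Y_*\big)+C(k^3\ell_jt)^2Y_*^2+Ck^3t^{1/2}.
\]
Since $b/2>3\beta$, we conclude that $Y_*^2+\int_0^t\MD^2\le Cm_j^\beta$.

The average of $r$ over $I_{j+1}$ thus moves by at most $Ct\ell_j\le Ck^{-4}$. So all labels $m\le m_{j+2}$ stay beyond the support of $U$. This proves \eqref{eq:loc} and the first part of \eqref{eq:r}. The second part follows from \eqref{eq:loc} and the averaging principle.

The same principle shows that the particles in $\frac43<r<\frac53$ have labels $|m|\le Ck^{-3/2}m_k$. At one of them $q\le Cm_k$, and integrating $q_m=-g-1/r$ gives the bound on $q$. Apply \eqref{eq:Lam} on this fixed interval. By \eqref{eq:loc},
\[
|\Lambda(t)|\le Ctk^{1/2}m_k^\beta+C(tm_k)^{1/2},\qquad|\Lambda(t)-L(0,t)|\le C(k^{-3/2}m_k)^{1/2}(k^{1/2}m_k^\beta)^{1/2}.
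\]
Both quantities are $O(k^{-1/2}m_k\ell_k)$.
\end{proof}

Let $\bar v=v^0+\int_0^t\Theta\,ds$ be the velocity that a particle would acquire from the centrifugal force alone. The next lemma says that $q$ measures the impulse transmitted through a particle.

\begin{lemma}\label{lem:imp}
For large $k\le N$, $t\le3t_k$ and $|m|,|m'|\le k^4m_k$,
\[
q(m,t)-q(m',t)=\int_{m'}^m(v-\bar v)\,dm''+\nn\,m_k\ell_k .
\]
\end{lemma}
\begin{proof}
Put $\mu=m_k$ and $J=(-k^4\mu,k^4\mu)$. We use Lemma \ref{lem:loc} with an index $k-O(\log k)$. Let $Z=q-\int_0^m(v-\bar v)$. By \eqref{eq:rad}, for some function $c(t)$,
\[
Z=c(t)+q^0+O(|m|)+\int_0^t\Big(rK_r+\int_0^m\frac{K_\theta}q\,dm'\Big)ds .
\]
Here $q^0\le C|m|^{2/3}$, because $\sqrt{\rho^0}$ is Lipschitz. Let $\bar q=k^C\mu\ell_k$ bound $q$ on $J$. By the Cauchy-Schwarz inequality,
\[
\int_J|rK_r|\,dm\le C\MD\,\bar q^{3/2}|J|^{1/2}+C\bar q^\gamma|J|,\qquad\int_J\frac{|K_\theta|}q\,dm\le C\MD\,(\bar q|J|)^{1/2}+C|J| .
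\]
By \eqref{eq:loc}, $\int_0^t\MD\le k^C\mu^{(b+\beta)/2}$. The time integral of the first capillary term is therefore at most $k^C\mu^{\beta/2}\mu^2\ell_k$. The other terms also gain a positive power of $\mu$, so $\|Z-c(t)\|_{L^1(J)}\le\nn\mu^2\ell_k$.

On the other hand $Z_m=-g-1/r-v+\bar v$. By \eqref{eq:S} and \eqref{eq:loc}, the oscillation of $Z$ on an interval of length $s\mu$, $s\le1$, is at most $(k^Cs^\beta+\nn)\mu\ell_k$. Averaging over such intervals with a suitable $s=\nn$ gives $\sup_J|Z-c(t)|\le\nn\mu\ell_k$.
\end{proof}

\subsection{The outer edge}
In this subsection we use the label $y=m+M\ge0$ and put $\Pi=\int_0^yv\,dy'$.
\begin{lemma}\label{lem:edge}
In case (i) there are $c,T_*>0$ such that
\[
\Pi-q\le-c\,y^{2/3}+C\omega^{1/6}\qquad\text{for }0\le y\le M/2,\ t\le T_* .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: two effective velocities.} By \eqref{eq:kin} and \eqref{eq:ub}, $q$ is uniformly H\"older continuous in $(y,t)$. So for small $t$ it is bounded below on $J_0=[M/2,3M/4]$, where $r$ is also bounded. The mass in $r>1/(2\omega)$ is at most $\omega$, so $q\le\omega$ at some label $y\le\omega$. Hence $q\le C(y+\omega)^{1/2}$.

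Integrating \eqref{eq:rad} gives, for a function $c_1(t)$ with $c_1(0)=0$,
\begin{equation}\label{eq:F}
(\Pi-q)_t=-rK_r+E+c_1'+\int_0^yf,\qquad E=\int_0^y\Big(\Theta-\frac v{r^2}-\frac{K_\theta}q\Big)dy' .
\end{equation}
From $\Delta\rho=-\rho(qg)_y$ we compute
\begin{equation}\label{eq:K}
rK_r=\rho q^2q_{yy}+\frac r2\rho^2q_y^2+\frac{\rho^2}{2r}-rp,\qquad \frac{K_\theta}q=-(\rho^2g)_y+O(1+\rho g^2).
\end{equation}
Let $\psi(\rho)=\frac12(1-\sqrt{1-4\rho})$, so that $\psi(1-\psi)=\rho$, and let $\Psi=r\int_0^\rho\psi$. Then $0\le\Psi\le q/4$ and
\begin{gather*}
\Psi_t=\psi q^2v_y+O(\rho^2|v|),\qquad\Psi_y=\psi q_y+O(\rho),\\
q^2\Psi_{yy}=\psi q^2q_{yy}+r\rho^2\psi'q_y^2+O\big(\rho^2(1+|q_y|)\big).
\end{gather*}
Put $Z=\Pi-q+\Psi$ and $\tilde v=v-\Psi_y$. The terms with $q_{yy}$ cancel in the equations for $Z$ and for $\Pi-\Psi$. In the first of these, the terms with $q_y^2$ are negative and absorb those with $\rho^2|q_y|$. Since $|v|\le|Z_y|+|q_y|+C$, we obtain
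\begin{equation}\label{eq:Z}
Z_t\le\psi q^2Z_{yy}+C\rho^2|Z_y|+Cq+E+c_1'+\|f\|_{L^1(dm)} .
\end{equation}
The second, differentiated in $y$, reads
\begin{equation}\label{eq:vt}
\tilde v_t=\big((1-\psi)q^2\tilde v_y+qS_1\big)_y+S_2+f,\qquad|S_1|+|S_2|\le C(1+\rho g^2+|\tilde v|+\ell^2).
\end{equation}

\emph{Step 2: higher integrability.} Let $\phi(y)$ be a cutoff equal to $1$ for $y\le M/2$ and to $0$ for $y\ge3M/4$. On $J_0$ both $\ell$ and $\tilde v$ are bounded in $L^\infty_tL^2_y\cap L^2_tH^1_y\subset L^6_{t,y}$. This controls all terms containing $\phi'$ below. Testing \eqref{eq:ang} with $\phi^2\ell^5$ and using Gronwall's lemma gives $\int\phi^2\ell^6dy\le C$. Moreover
\[
\int\phi^2(\rho g^2)^3dy\le C\|\nabla\rho\|^2_{L^\infty(r\ge1/2)}\,\MD^2\le C\MD^3 .
\]
Define $B$ by $B(0)=B'(0)=0$ and $B''(z)=|z|\mathbf 1_{\{1\le|z|\le\omega^{-1/2}\}}$. Then $|B'|\le1/\omega$ and
\[
(B'')^3+|B'|^{3/2}+|zB'|+z^2B''\le C(1+B).
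\]
Test \eqref{eq:vt} with $\phi^2B'(\tilde v)$. There is no boundary term, because $|\tilde v|\le1$ at $y=0$. By the inequalities of Young and H\"older, $X=1+\int\phi^2B(\tilde v)\,dy$ satisfies $X'\le C(1+\MD^2)X$, up to a term bounded in $L^1_t$. So $X\le C$, and for $y\le M/2$
\[
\Pi-\Psi\le\int_0^y|\tilde v|\le C(y+\omega)^{2/3},\qquad|E|\le C(1+\MD)(y+\omega)^{2/3}.
\]
For the last bound we estimated $K_\theta/q$ as in Lemma \ref{lem:imp}. Now integrate \eqref{eq:F} in time, average over $0<y<\omega$, and estimate $rK_r$ as in that lemma. This gives $|c_1|\le C\omega^{1/4}$.

\emph{Step 3: maximum principle.} Let $\varpi=\omega^{1/4}$ and
\[
\hat Z=Z-c_1(t)-\int_0^t\|f\|_{L^1(dm)}ds-\varpi^{2/3},\qquad z(t)=\min_{0\le y\le M/2}\frac{-\hat Z}{(y+\varpi)^{2/3}} .
\]
For small times the quotient is at least some $c_2\in(0,1)$ on the parabolic boundary. At $t=0$ this holds because $W$ vanishes linearly, so that $q^0\ge cy^{2/3}-\omega^{1/2}$. At $y=0$ it holds because $Z\le0$. At $y=M/2$ it holds because $q$ is bounded below and $\Pi$ is small by \eqref{eq:loc}.

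While $0<z<c_2$, the minimum is attained at an interior point. There
\[
q\le2\big((\Pi-\Psi)-Z\big)\le C(y+\varpi)^{2/3},\qquad|Z_y|\le(y+\varpi)^{-1/3},\qquad Z_{yy}\le(y+\varpi)^{-4/3}.
\]
Since $\psi\le Cq$, \eqref{eq:Z} gives $z'\ge-C(1+\MD)$. Hence $z\ge c_2/2$ for $t\le T_*$, and the lemma follows from $\Pi-q\le Z$.
\end{proof}

\section{Non-uniqueness of weak solutions}\label{sec:main}
Let $\kappa=\lceil\e^{\beta/4-1}\rceil$ and $\eta=\kappa\e$, so that $\e^{\beta/4}\le\eta\le2\e^{\beta/4}$. The \emph{block} $B_k=(m_{k+\kappa},m_k)$ consists of $\kappa$ rings, and its length is comparable to $\eta m_k$.

\subsection{The wave of collisions}
In this subsection the constants $C_b,c_b>0$ depend only on $b$, and in particular not on $\e$.
\begin{proposition}\label{prop:wave}
Let $\e$ be small and $\sigma=0$. There is $k_1$, independent of $n$, such that for $k_1\le k\le3n/2$
\begin{equation}\label{eq:mix}
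\int_{B_k}\ell^2\,dm\le C_b\eta^2m_k^\beta\qquad\text{for }t_k/2\le t\le t_k/\e .
\end{equation}
\end{proposition}
\begin{proof}
Write $\mu=m_k$.

\emph{Step 1: bounds on the angular momentum.} Since the signs alternate, $|L(m,0)|\le2\e m^{1-b}\le2\e\ell_k(\mu+m)$ for $m\ge0$. For $t\le t_k/\e$ we have $L(0,t)=o(1)\mu\ell_k$, by \eqref{eq:q} with an index $k-O(1)$. By \eqref{eq:S}, $|L(\mu_1,t)|\le\e\ell_k\mu_1$ if $\mu_1$ is a large fixed multiple of $\mu$. Lemma \ref{lem:par}(1) on $(0,\mu_1)$ gives
\begin{equation}\label{eq:Lsmall}
|L|\le10\,\e\mu\ell_k\qquad\text{for }0\le m\le2\mu,\ t\le t_k/\e .
\end{equation}
Apply Lemma \ref{lem:par}(2) with $P=0$ and $H=(1+C_b\eta)\ell_k$ on the block enlarged by $30\e\mu$ at each end. We get
\begin{equation}\label{eq:sharp}
\int_{B_k}\ell^2\,dm\le(1+C_b\eta)\,\ell_k^2|B_k|\qquad\text{for }t\le t_k/\e .
\end{equation}

Call an interval $J\subset(\mu/2,2\mu)$ \emph{mixed} if $|\ell|\le\sqrt\e\,\ell_k$ on $J$ at some time $s\le t_k/2$. If $B_k$ is covered by two mixed intervals, then \eqref{eq:mix} holds. Indeed, Lemma \ref{lem:par}(2) with $H=\sqrt\e\,\ell_k$ bounds the integral of $\ell^2$ by $C_b\e\mu^\beta$ outside a set of measure $C_b\sqrt\e\mu$. By \eqref{eq:S}, that set contributes at most $C_b\e^{\beta/2}\mu^\beta$.

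For $k\ge n$ the block is mixed at time zero. We now argue by downward induction. Let $k<n$, and assume \eqref{eq:mix} for the larger indices.

\emph{Step 2: every particle of $B_k$ is compressed.} Let $\tau=t_k/2$ and
\[
Q(m)=\int_0^\tau q\,ds\ge0,\qquad\bar r=r^0+\tau v^0+\int_0^\tau(\tau-s)\Theta\,ds .
\]
Denote by $\langle\cdot\rangle_m$ the average over $(0,m)$. By Lemma \ref{lem:imp},
\[
Q(m)-Q(0)=m\langle r(\tau)-\bar r\rangle_m+\nn\mu d_k\qquad\text{for }0<m\le16\mu .
\]
For $m\in\bar B_k$ we have $\langle r\rangle_m\ge\langle r\rangle_{16\mu}$. Since $Q(0)$ and $Q(16\mu)$ are nonnegative, it follows that
\begin{equation}\label{eq:Q}
Q(m)/m\ge\langle\bar r\rangle_{16\mu}-\langle\bar r\rangle_m+\nn d_k .
\end{equation}
As functions of $z\in(0,16)$, and up to errors of size $C_b\e+o(1)$ in $L^1$,
\[
\frac{r^0(\mu z)-a_k}{d_k}=c_*\log\frac1z,\qquad\frac{\tau v^0(\mu z)}{d_k}=-\frac{z^{-b}}2 .
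\]
In $\langle\bar r\rangle_{16\mu}$ we use $\Theta\ge0$. In $\langle\bar r\rangle_m$ we use $\Theta\le(1+o(1))\ell^2$, which follows from \eqref{eq:r}. By \eqref{eq:S}, the labels below $2\e\mu$ contribute at most $C_b\e^\beta d_k$. Cover the others by the blocks $B_i$ with $i=k,k+\kappa,\dots$ and $m_i\ge\e\mu$. For these $\tau\le t_i/\e$. On $B_i$ we use \eqref{eq:sharp} until time $t_i/2$ and \eqref{eq:mix} afterwards; for $i=k$ only the former is needed. The terms from \eqref{eq:mix} form a geometric series and contribute at most $C_b\eta d_k$. If $m_i=\mu z$, then $t_i/2=\tau z^b(1+o(1))$. So, up to $C_b\eta d_k$, the centrifugal part of $\langle\bar r\rangle_m$ is at most
\[
\frac{d_k}4\int_0^1z^{-2b}\Big(z^b-\frac{z^{2b}}2\Big)dz=\frac{1+b}{8(1-b)}\,d_k .
\]
Thus \eqref{eq:Q} gives $Q(m)\ge md_k(\Phi(b)-C_b\eta-o(1))$. By \eqref{eq:b}, for small $\e$ and large $k$,
\[
Q(m)\ge c_0\mu d_k\qquad\text{for all }m\in\bar B_k,\qquad c_0=\tfrac1{200}.
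\]

\emph{Step 3: compression mixes.} Fix $m\in\bar B_k$. By Step 2 and \eqref{eq:q}, the set of times $s\le\tau$ with $q(m,s)\ge c_0\mu V_k$ has measure at least $t_k/k^2$. By \eqref{eq:ub}, it contains a time $s$ with $\int|\nabla u|^2dm\le Ck^2/t_k$. Let $J=(m_-,m_+)$ be the component containing $m$ of
\[
\{m'\in(\mu/2,2\mu):\ q(m',s)>c_0\mu V_k/2\}.
\]
The oscillations of $v$ and $\ell$ on $J$ are at most
\[
\frac{Ck\,\mu^{1/2}}{t_k^{1/2}\mu V_k}\le k^C\mu^{(3b-1)/2}\ell_k=\nn V_k .
\]
We claim that $|J|\ge c_b\mu$. This is clear if $J$ reaches $\mu/2$ or $2\mu$. Otherwise $q=c_0\mu V_k/2$ at $m_\pm$, and Lemma \ref{lem:imp} gives
\[
\int_{m_-}^m(v-\bar v)\ge\frac{c_0}3\mu V_k,\qquad\int_m^{m_+}(v-\bar v)\le-\frac{c_0}3\mu V_k .
\]
Use the first inequality if $v(m,s)\le0$, and the second otherwise. We obtain $\int_J|\bar v|\ge c_0\mu V_k/4$. But \eqref{eq:S} gives $\int_J|\bar v|\le(C_b(|J|/\mu)^\beta+\nn)\mu V_k$, and the claim follows.

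By \eqref{eq:Lsmall}, the mean of $\ell$ on $J$ is now at most $C_b\e\ell_k$ in absolute value. So $J$ is mixed if $\e$ is small. These intervals cover $\bar B_k$. Each is longer than $B_k$ and hence contains one of its endpoints. A finite subcover can therefore be reduced to two intervals, and Step 1 gives \eqref{eq:mix}. The constant in \eqref{eq:mix} comes from Step 1 alone, so it does not grow during the induction.
\end{proof}

\subsection{Free flight}
Put $T_i=3t_i$ and
\[
X_i(t)=a_i-V_it+\ell_i^2\int_0^t\min(s,T_{i+1})\,ds .
\]
This is the approximate path of ring $i$, if its centrifugal force is switched off at time $T_{i+1}$. For $t\le T_{i+1}$ and $z=t/t_i$, Taylor's formula gives
\[
X_{i+1}-X_i=d_i\big(c_*\e+b\e(z^2-z)+O(\e^2)+o(1)\big).
\]
For $t\ge T_{i+1}$ both velocities are constant and positive, and $X_{i+1}'>X_i'$ for large $i$. Since $z^2-z\ge-\frac14$, \eqref{eq:b} shows that for small $\e$ and large $i$
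\begin{equation}\label{eq:gap}
X_{i+1}(t)-X_i(t)\ge\e d_i/400\qquad\text{for all }t\ge0 .
\end{equation}
We now fix $\e$ so small that this and Proposition \ref{prop:wave} hold, and that the constant in \eqref{eq:mix} satisfies $C_b\eta^2m_k\le|B_k|/64$. From here on, constants may depend on $\e$. Let $\lambda(m,t)=L(m,t)-L(m,0)$.

\begin{proposition}\label{prop:free}
Let $\sigma=1$, and let $\delta>0$ be small. There are $k_2$ and $\bar t>0$, independent of $n$, such that
\begin{equation}\label{eq:H}
|\lambda(m_i,t)|\le\delta m_i\ell_i\qquad\text{for }k_2/2\le i\le N,\ t\le\min(\bar t,T_i).
\end{equation}
\end{proposition}
\begin{proof}
Averaging $\lambda_t=\mathcal J$ over an interval of length $\sqrt t$ gives $|\lambda(m_i,t)|\le C_it^{1/4}$. So, once $k_2$ is fixed, we can choose $\bar t$ such that \eqref{eq:H} holds with $\delta/2$ for $i\le k_2$. By continuity in time it suffices to prove the following. If \eqref{eq:H} holds up to a time $t^*\le\bar t$ and $k_2<k\le N$, then
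\begin{equation}\label{eq:goal}
\lambda(m_k,t)=\nn\,m_k\ell_k\qquad\text{for }t\le\min(t^*,T_k),
\end{equation}
with constants independent of $k_2$. All times below are at most $t^*$. We regard $(0,m_N)$ as the single ring $I_N$. At its end $m=0$, the bound in \eqref{eq:H} holds by \eqref{eq:q}.

\emph{Step 1: the centrifugal force on a ring.} For $s\le T_i$, \eqref{eq:S} and \eqref{eq:q} give $|L|\le Cm_i\ell_i$ on $(m_i/4,4m_i)$. Lemma \ref{lem:par}(2), with $H$ a large multiple of $\ell_i$, yields
\begin{equation}\label{eq:crude}
\int_J\ell^2\,dm\le C(\ell_i^2|J|+s)\qquad\text{for }J\subset(m_i/2,2m_i).
\end{equation}
Now let $s\le T_{i+1}$, and let $J\subset I_i$ be an interval with $|\lambda|\le h$ on $J\times[0,s]$. On $J$ we have $\ell^2-\ell_i^2=\lambda_m^2\pm2\ell_i\lambda_m$, and $|\int_J\lambda_m|\le2h$. We estimate $\int_J\lambda_m^2$ by Lemma \ref{lem:par}(2) with $H=\sqrt\delta\,\ell_i$, using \eqref{eq:crude} on $J\setminus J'$. By \eqref{eq:r}, for large $i$ we obtain
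\begin{equation}\label{eq:force}
\Big|\int_J(\Theta-\ell_i^2)\,dm\Big|\le C\Big(\delta\ell_i^2|J|+\frac{\ell_ih}{\sqrt\delta}+s\Big).
\end{equation}
For $i=N$ we assume here that $J\subset(m_N/2,m_N)$.

By \eqref{eq:H} and Lemma \ref{lem:par}(1), we can always take $h=C\delta m_i\ell_i$. The right side of \eqref{eq:force} is then at most $C\sqrt\delta\,m_i^\beta$. For an arbitrary interval $J\subset I_N$ we shall only need the bound $\int_J(\ell_N^2-\Theta)\le C\sqrt\delta\,m_N^\beta$. It follows by dropping $\lambda_m^2$ and using $\Theta\ge0$ on $(0,m_N/N)$.

\emph{Step 2: a barrier.} Write $\mu=m_k$, $\alpha=10^{-4}\e$ and $\nu=t_k^{1/2}/\mu$. On $[-\mu,k^4\mu]$ let $\bar X=\min(X_i,\frac43)$ for $m\in I_i$ and $\bar X=\frac43$ for $m\le0$. Set
\[
X=\bar X+\alpha(d_k+V_kt)\operatorname{sign}(m-\mu)-\nu(m-\mu).
\]
Let $t\le T_k$. By \eqref{eq:gap}, $X$ decreases in $m$, and it drops by at least $\e d_k/600$ at $m=\mu$.

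We prove \eqref{eq:goal} in finitely many time steps of length $\delta t_k$. Suppose that it holds up to time $t-\delta t_k$; this assumption is empty in the first step. We claim that
\begin{equation}\label{eq:margin}
\int_\mu^m(\bar v-X_t)\,dm'\le-\frac\alpha2V_k|m-\mu|+\nn\mu V_k\qquad\text{for }m\in[-\mu,k^4\mu].
\end{equation}
It is enough to bound $R(m)=\int_\mu^m(\bar v-\bar X_t)$ from above by $C\sqrt\delta V_k|m-\mu|+\nn\mu V_k$ and to take $\delta$ small.

Suppose first that $|m-\mu|\ge\e\mu/2$. For $m<\mu$ we need only lower bounds on $\bar v$. On the outer ring $\bar v\ge0=\bar X_t$. On $I_i$ we have $\bar X_t\le X_i'$, and $\Theta\ge0$ after time $T_{i+1}$. So Step 1 gives
\[
R(m)\le C\sqrt\delta\sum_{i\ge k}m_i^\beta t_i\le C\sqrt\delta\,\mu V_k .
\]
For $m>\mu$ all the rings involved satisfy $t\le T_{i+1}$, and
\[
R(m)\le C\sqrt\delta\,t_k\sum_{\mu\le m_{i+1}<m}m_i^\beta\le C\sqrt\delta\,mV_k .
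\]

If $|m-\mu|<\e\mu/2$, the interval $J$ between $m$ and $\mu$ lies in one ring $I_i$. For $s\le\min(t-\delta t_k,T_{i+1})$, we apply Lemma \ref{lem:par}(1) on $I_i$, with \eqref{eq:goal} at the end $\mu$ and \eqref{eq:H} at the other end. It shows that \eqref{eq:force} holds with $h=(\nn\mu+C\delta|J|)\ell_k$. During the last time interval of length $\delta t_k$ we use $\Theta\ge0$ and \eqref{eq:crude}. Altogether $R(m)\le C\sqrt\delta V_k|J|+\nn\mu V_k$, which proves \eqref{eq:margin}.

\emph{Step 3: the gap stays open.} Let $\Xi(m,t)=\int_\mu^m(r-X)\,dm'$. The rings have width $O(d_k/k)$, so $\Xi(\cdot,0)\le\nn\mu d_k$. By Lemma \ref{lem:imp}, \eqref{eq:margin} and $q(\mu,t)\ge0$,
\[
\Xi_t\le q(m,t)-\frac\alpha2V_k|m-\mu|+\nn\mu V_k .
\]
Consider a point where $\Xi(\cdot,t)$ is maximal. It is not $-\mu$, because there $r\ge\frac53>X$. It is not a jump of $X$, because $\Xi$ has a convex corner there. At any other interior point we have $r_m\le-\nu$, that is, $q\le1/\nu=\nn\mu V_k$. At the endpoint $m=k^4\mu$, \eqref{eq:q} gives $q\le Ck^{1/4}m^{1-b}=o(1)mV_k$. Hence $\Xi_t\le\nn\mu V_k$ at every maximum point, and $\Xi\le\nn\mu d_k$.

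Since $r$ and $X$ are monotone, it follows that the particles in the middle third of the interval $(X(\mu+,t),X(\mu-,t))$ have labels within $\nn\mu$ of $\mu$. Apply \eqref{eq:Lam} with a cutoff which moves with this middle third, so that $|\chi_r|\le C/d_k$ and $|\chi_t|\le CV_k/d_k$. By \eqref{eq:S}, the integral of $\ell^2$ over those labels is $\nn\mu^\beta$. With \eqref{eq:loc} and \eqref{eq:ub} we get
\[
|\Lambda(t)-\Lambda(0)|\le\nn\,t_k\mu^\beta+k^C(t_k\mu)^{1/2}=\nn\mu\ell_k,\qquad|\Lambda(t)-L(\mu,t)|\le\nn\mu\ell_k .
\]
This extends \eqref{eq:goal} by one time step. There are at most $3/\delta+1$ steps, independently of $k$, so the proof is complete.
\end{proof}

\subsection{Convergence Lemma}
\begin{lemma}\label{lem:conv}
Let $\sigma_n\in[0,1]$ be arbitrary. A subsequence of the approximating solutions converges to a global symmetric entropy weak solution in $\R^2$ with data $(\rho^0,u^0)$. On compact subsets of $[0,\infty)\times(\R^2\setminus\{0\})$, $\rho_n\to\rho$ uniformly and $\rho_nu_n\to\rho u$ in $C_tL^2_w$. In case (i), $\rho=0$ for $r\ge4$ and $t\le T_*$, after reducing $T_*$ independently of $(\sigma_n)$.
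\end{lemma}
\begin{proof}
We first work on a compact annulus, where $\sqrt{\rho_n}$ is bounded in $L^\infty_tC^{1/2}_x$. By the continuity equation and the Aubin-Lions lemma, $\rho_n\to\rho$ uniformly and in $L^2_tH^1_x$. The momenta are bounded in $L^\infty_tL^2_x\cap L^2_tW^{1,1}_x$, and their time derivatives in $L^2_tW^{-1,1}_x$. Hence they converge a.e. and in $C_tL^2_w$. The limit vanishes on $\{\rho=0\}$, and we write it as $\rho u$, with $u=0$ there. Then $u_n\to u$ a.e. on $\{\rho>0\}$. Let $\MT$ be the weak limit of $\sqrt{\rho_n}\nabla u_n$.

We use the truncation argument of \cite{LV,AS}. For $h\in C_c^\infty(\R^2)$, the approximating solutions satisfy
\begin{gather*}
\partial_t(\rho h(u))+\dive\big(\rho u\,h(u)-\mathbb M\,h'(u)\big)+h'(u)\cdot(\Delta\rho\nabla\rho+\nabla p-\rho fe_r)=-\mathbb M:\nabla(h'(u)),\\
\nabla(\rho h(u))=2\sqrt\rho\,h(u)\nabla\sqrt\rho+\sqrt\rho\,h'(u)\cdot\sqrt\rho\nabla u ,
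\end{gather*}
where $\mathbb M=\rho Du+\rho\Delta\rho\,\mathbb I$ and $h'$ is the gradient of $h$. The right side of the first identity is bounded in $L^1$ by $C\|h''\|_{L^\infty}$. For every bounded continuous $F$, the functions $\sqrt{\rho_n}F(u_n)$ converge boundedly a.e. The functions $\nabla\rho_nF(u_n)$ converge in $L^2$, because $\nabla\rho=0$ a.e. on $\{\rho=0\}$. So all the other terms pass to the limit. Now take $h(z)=z_i\phi(z/R)$, with a cutoff $\phi$, and let $R\to\infty$. Since $\|h''\|_{L^\infty}\le C/R$, dominated convergence gives the momentum equation and the dissipation identity away from the origin.

The inequalities \eqref{eq:ineq} follow by lower semicontinuity. A point is removable for $W^{1,1}$ and $H^1$ in the plane. Hence the integrability conditions and the dissipation identity hold in $\R^2$, and $\rho u\in L^2_tW^{1,1}_x\subset L^2_{t,x}$. This bound lets us cut off test functions near the origin in the continuity equation. In the momentum equation, symmetry allows us to average the test field over rotations. The averaged field vanishes at the origin, so it can be cut off there with bounded gradient. All terms are locally integrable, and so the equation holds in $\R^2$.

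For the last assertion let $G(t,s)=\int(r-s)_+\,\rho\,r\,dr$. Then $G_s=-y$, $G_{ss}=q$ and $G_t=\Pi$ are continuous. Also $G\to0$ as $s\to\infty$, locally uniformly in $t$, because second moments are bounded. For $s\ge3$ and small $t$ we have $y\le M/2$, so Lemma \ref{lem:edge} gives
\[
G_t\le G_{ss}-c|G_s|^{2/3}.
\]
The function $\bar G=c_3(4-s)_+^4$ is a stationary supersolution if $12c_3\le c(4c_3)^{2/3}$. We have $G(0,s)=0$ for $s\ge3$, and $G(t,3)\le Ct\le c_3$ for small $t$. By the maximum principle $G\le\bar G$, so there is no mass in $r\ge4$.
\end{proof}

\subsection{Proof of the main Theorem}
\begin{proof}[Proof of Theorem \ref{teo:main}]
Fix $\delta$ small compared with $\e$ in Proposition \ref{prop:free}. Given $T>0$, fix a large $k$ with $t_k<\min(T,\bar t)$. For each ring $I_i\subset B_k$ choose $\phi_i\in C_c^\infty(I_i)$ with
\[
0\le\phi_i\le1,\qquad\int\phi_i\ge|I_i|/2,\qquad\int|\phi_i'|\le2 .
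\]
Put $\phi=\sum(-1)^i\phi_i$ and
\[
\Gamma_n(\sigma)=\int\ell(m,t_k)\,\phi(m)\,dm=\int(\rho\ell)(t_k,r)\,\phi\big(m(t_k,r)\big)\,r\,dr .
\]
Let $n$ be large. By Proposition \ref{prop:wave}, the Cauchy-Schwarz inequality and the choice of $\e$,
\[
|\Gamma_n(0)|\le\tfrac18|B_k|\ell_k .
\]
For $\sigma=1$, Proposition \ref{prop:free} and Lemma \ref{lem:par}(1) give $|\lambda(\cdot,t_k)|\le C\delta m_i\ell_i$ on each $I_i\subset B_k$. Hence
\[
\Gamma_n(1)=\sum_i\Big(\ell_i\int\phi_i-(-1)^i\int\lambda\phi_i'\Big)\ge\tfrac14|B_k|\ell_k .
\]
The function $\Gamma_n$ is continuous. So for every $\Gamma\in[\frac18|B_k|\ell_k,\frac14|B_k|\ell_k]$ there are $\sigma_n$ with $\Gamma_n(\sigma_n)=\Gamma$. Let $(\rho,u,\MT)$ be a solution given by Lemma \ref{lem:conv} for this sequence.

At time $t_k$ the labels in $B_k$ lie in $\frac12<r<2$. There the mass coordinates converge uniformly, since no mass escapes to infinity, and the momenta converge weakly. Therefore
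\[
\int(\rho\ell)(t_k,r)\,\phi\Big(\int_r^\infty\rho(t_k,s)\,s\,ds-M\Big)\,r\,dr=\Gamma .
\]
Different values of $\Gamma$ thus give solutions with the same initial data which differ at time $t_k$. By weak continuity they differ on a time interval.

This proves (ii) for $\R^2$. For $\R^2\times\T$ we take the solutions independent of $x_3$, with $u_3=0$. In case (i) the solutions vanish for $r\ge4$ and $t\le T_*$, so they extend periodically with period $10$. The rescaling $(\rho,u)\mapsto(\rho,10u)(100t,10x)$ gives solutions on $\T^2$, and hence on $\T^3$, with $c_p$ replaced by $100c_p$. Since $c_p$ was arbitrary, (i) follows.
\end{proof}

\end{document}
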